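\documentclass[12pt]{amsart}
\usepackage{amssymb,stmaryrd}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\brk}{brk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\let\ol\overline

\title{Polynomial bounds for limits of tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

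\begin{document}

\begin{abstract}
Bik, Draisma, Eggermont and Snowden showed that, for any functorial notion of rank, the border rank $r$ of a tensor bounds both its rank and the order of the poles needed to write it as a limit. Their bounds are not effective. We prove that every such rank on tensors of degree $d$ is $O(r^{2^{d-2}})$ and that, for symmetric tensors, the order of the poles is at most exponential in a polynomial in $r$. Neither bound depends on the dimension. For ranks defined by factors of degree at most $e$ we lower the exponent to $d-e$, which interpolates between the known bounds for Chow rank and for strength.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be an algebraically closed field of characteristic zero. A limit of sums of $r$ simple tensors over $K$ may fail to be such a sum. Bik, Draisma, Eggermont and Snowden \cite{BDES2} proved, for a very broad meaning of ``simple,'' that this failure is bounded independently of the number of variables. Their argument rests on noetherianity for $\GL$-varieties, and they ask for effective bounds. In this paper we give such bounds. In particular, we show that rank and border rank are always polynomially related.

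\subsection{De-bordering}

Fix $d\ge 2$. Let $Z$ assign to each finite dimensional vector space $V$ a non-empty Zariski closed subset $Z(V)\subseteq\Sym^d(V)$, in such a way that every linear map $V\to W$ sends $Z(V)$ into $Z(W)$. Write $rZ(V)$ for the set of sums of $r$ elements of $Z(V)$. For $x\in\Sym^d(V)$, let $\rk_Z(x)$ be the least $r$ with $x\in rZ(V)$, and let $\brk_Z(x)$ be the least $r$ with $x\in\ol{rZ(V)}$. By \cite[Theorem~1.1 and \S8]{BDES2}, we have $\rk_Z\le\Phi(\brk_Z)$ for some function $\Phi$ that depends only on $Z$. Our main result is that $\Phi$ is bounded by a polynomial whose degree does not depend on $Z$.

\begin{theorem}\label{thm:main}
There is a constant $C_Z$ such that, for all $V$ and all $x\in\Sym^d(V)$,
\[
\rk_Z(x)\le C_Z\cdot\brk_Z(x)^{2^{d-2}}.
\]
\end{theorem}

The same holds with $\Sym^d$ replaced by any polynomial functor of degree at most $d$; see Corollary~\ref{cor:functor}. We also make \cite[Theorem~1.2]{BDES2} effective:

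\begin{theorem}\label{thm:poles}
There is a constant $C_Z$ such that, for all $V$, every $x\in\Sym^d(V)$ with $\brk_Z(x)\le r$ can be written as
\[
x=\lim_{t\to0}\frac1{t^s}\sum_{i=1}^r y_i(t),\qquad s\le\exp\big(C_Z\,r^{d2^d}\big),
\]
where the $y_i(t)$ are $K\llbracket t\rrbracket$-points of $Z(V)$.
\end{theorem}

\subsection{Factors of small degree}

For Waring rank and Chow rank, a form of border rank $r$ depends on $O(r)$ linear forms, and so has rank $O(r^{d-1})$. It is natural to ask whether the exponent $d-1$ works for every $Z$. Theorem~\ref{thm:main} gives this for $d\le3$. We have not been able to decide the question in general, and we do not claim that our exponents are optimal. We can answer it for the following families.

\begin{theorem}\label{thm:small}
Let $1\le e<d$, and let $Z(V)\subseteq\Sym^d(V)$ be one of the following:
\begin{enumerate}[(a)]
\item the set of products of forms of degree at most $e$;
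\item the set of forms with a factor of positive degree at most $e$;
\item for $e=2$, the set of forms divisible by a quadric.
\end{enumerate}
Then $\rk_Z(x)\le C_d\cdot\brk_Z(x)^{d-e}$, where $C_d$ depends only on $d$.
\end{theorem}

In (a), the rank is the top fan-in of a homogeneous depth four circuit with bottom degree $e$. The extreme cases $e=1$ and $e=d-1$ are Chow rank and strength, where the bound was known. Case (c) is the new example proposed in \cite[\S1.1]{BDES2}. Thus all of the examples listed there have exponent at most $d-1$.

\subsection{Overview of the proofs}

The only input from the theory of $\GL$-varieties is a parametrization of $Z$. We use it for $Z$ and never for $\ol{rZ}$, so it affects only the constant $C_Z$.

\textit{Proof sketch of Theorem~\ref{thm:main}.} Polarization replaces $Z$-rank by a rank on $V_1\otimes\cdots\otimes V_d$ whose simple tensors factor along certain set partitions. Take a decomposition over $K(\!(t)\!)$ that converges to $x$, and delete from each term the factor involving $V_d$. What remains generates a module, and $x$ is a combination of generators of the flat limit of this module. Each of these generators is a tensor of smaller order, and has border rank at most $r$ in a suitable sense. We count the generators by comparison with an initial module, and then induct on $d$.

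\textit{Proof sketch of Theorem~\ref{thm:small}.} We construct a rational map into the common zero locus of the small factors, choosing pivots so that it has no poles in $t$. Its Taylor expansion writes $x$ as a sum of $O(r)$ products of two tensors. Both tensors are limits of tree networks of width $O(r)$, so the construction can be repeated.

\textit{Proof sketch of Theorem~\ref{thm:poles}.} We show that the cancellation of poles in a decomposition is the specialization of a formal cancellation in polynomially many weighted variables. This leaves a problem of polynomial dimension, to which B\'ezout's theorem applies.

\subsection{Connections to other work}

Outside the case where $\dim Z(V)$ grows linearly, the polynomial bounds that we know of concern slice rank, strength and partition rank. Bik, Draisma, Lampert and Ziegler \cite{BDLZ} obtain the exponent $d-1$ for the last two, over rather general fields. Over $K$, linear bounds follow from comparisons with the codimension of the singular locus \cite{Sc,CM,BL}. Those arguments place no restriction on the degrees of the factors that they produce, whereas a general $Z$ does. For Waring rank in growing degree, see \cite{DGIJL}.

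Several of our tools have precedents. Ranks attached to families of set partitions appear in work of Naslund \cite{Na} and Karam \cite{Ka}. Baily and Danelon \cite{BD} use the flat limit of an ideal of factors to show that partition rank at most two is a closed condition. Differentiating a decomposition by rational functions, as we do in \S\ref{s:small}, is an idea of Cohen and Moshkovitz \cite{CM}. The elimination in \S\ref{s:poles} is a valuative relative of Karam's fragmentation technique \cite{Ka}, and is in the spirit of the small subalgebras of \cite{AH} and the parametrizations of \cite{BDES3}. Lemma~\ref{lem:arc} is the argument of Lehmkuhl and Lickteig \cite{LL}.

\subsection{Notation}

We put $\cO=K\llbracket t\rrbracket$, $F=K(\!(t)\!)$ and $[d]=\{1,\dots,d\}$. If $W$ is a $K$-vector space, then $w\in F\otimes W$ is \emph{integral} if it lies in $\cO\otimes W$. In that case $\ol w\in W$ denotes its reduction modulo $t$.

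\section{Background}

\subsection{Parametrizations}

A \emph{polynomial functor} $P$ is a finite direct sum of Schur functors. An example is $T^e(V)=V^{\otimes e}$. A \emph{subset} $Z$ of $P$ is a family of non-empty subsets $Z(V)\subseteq P(V)$ that is preserved by linear maps. It is \emph{closed} if each $Z(V)$ is closed. We define $\rk_Z$ and $\brk_Z$ as before, allowing the value $\infty$. We call $Z$ \emph{parametrized} if there are finitely many families of morphisms
\[
\varphi\colon B\times V^{\otimes e_1}\times\cdots\times V^{\otimes e_m}\to P(V),
\]
natural in $V$, whose images have union $Z(V)$ for every $V$. Here $B$ is an affine variety and $e_a\ge1$.

\begin{theorem}[{\cite[\S5]{BDES1}; see also \cite[\S1.4]{BDES3}}]\label{thm:param}
Every closed subset of a polynomial functor is parametrized.
\end{theorem}

The references allow Schur functors in the source. Each of these is a quotient of a tensor power, which gives the form above.

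Suppose that $P$ is homogeneous of degree $d$. Separating multidegrees in $q=(q_1,\dots,q_m)$ and polarizing, we can write
\begin{equation}\label{eq:polar}
\varphi(b,q)=\sum_\nu\theta_\nu(b)\big(q_1^{\otimes\nu_1}\otimes\cdots\otimes q_m^{\otimes\nu_m}\big).
\end{equation}
The sum is over all $\nu$ with $\sum\nu_ae_a=d$, and $\theta_\nu\colon B\to\Hom(T^d,P)$ is a morphism. By interpolation and the polarization formula, the value of $\theta_\nu(b)$ on any product of $\nu_1$ tensors of degree $e_1$, $\nu_2$ tensors of degree $e_2$, and so on, is a linear combination of values of $\varphi(b,-)$. The number of values needed is bounded in terms of $d$ and $m$.

\subsection{Limits}

We use the following standard description of image closures. The bound on the poles is needed only in \S\ref{s:poles}.

\begin{lemma}\label{lem:arc}
Let $W\subseteq\bA^n$ be the zero set of polynomials of degree at most $\delta$, and let $\alpha\colon W\to\bA^m$ be given by polynomials of degree at most $\delta$, where $\delta\ge1$. A point $x\in K^m$ lies in $\ol{\alpha(W)}$ if and only if there is $w\in W(F)$ such that $\alpha(w)$ is integral with reduction $x$. In that case one can choose $w$ with poles of order at most $(\delta+1)^{2n}$.
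\end{lemma}

\begin{proof}
A polynomial that vanishes on $\alpha(W)$ vanishes at $\alpha(w)$, and hence at its reduction. Conversely, let $x\in\ol{\alpha(W)}$. We may assume that $W$ is irreducible of dimension $k\ge1$ and degree at most $\delta^n$. Let $\Gamma$ be the graph of $\alpha$, and let $\ol\Gamma$ be its closure in $\bP^n\times\bP^m$. By B\'ezout's theorem, $\ol\Gamma$ has degree at most $(\delta+1)^{2n}$ in the Segre embedding. It contains a point $z$ above $x$.

Cut $\ol\Gamma$ with $k-1$ general hyperplanes through $z$. The intersection has pure dimension one and meets $\ol\Gamma\setminus\Gamma$ in a finite set. Let $C$ be a component through $z$. A local parameter on the normalization of $C$, at a point above $z$, gives the required $w$. Each coordinate of $w$ is a ratio of linear forms on the Segre space, and so has at most $\deg C$ poles, counted with multiplicity.
\end{proof}

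\section{Ranks defined by partitions}

\subsection{Patterns}

Let $D$ be a finite set, whose elements we call \emph{slots}. A \emph{pattern} $\cE$ on $D$ consists of a finite dimensional vector space $E$ and a subspace $E_\pi\subseteq E$ for each set partition $\pi$ of $D$, such that $E_\pi\subseteq E_{\pi'}$ whenever $\pi'$ refines $\pi$.

Let $(V_i)_{i\in D}$ be finite dimensional vector spaces, and put $V_S=\bigotimes_{i\in S}V_i$. An element of $E\otimes V_D$ is \emph{pure} if, for some $\pi$, it has the form
\[
\epsilon\otimes\bigotimes_{S\in\pi}w_S,\qquad\epsilon\in E_\pi,\quad w_S\in V_S.
\]
Pure tensors define a rank $\rk_\cE$ and a border rank $\brk_\cE$. Pure tensors over $F$ are defined by extending scalars in $E_\pi$ and $V_S$. By Lemma~\ref{lem:arc}, the tensors of border rank at most $r$ are exactly the reductions of the integral tensors that are sums of $r$ pure tensors over $F$.

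For non-empty $S\subseteq D$, define the pattern $\cE/S$ on $D\setminus S$ by assigning $E_{\pi\cup\{S\}}$ to $\pi$. For $g\in E\otimes V_{D\setminus S}$ and $w\in V_S$, we then have
\begin{equation}\label{eq:quot}
\rk_\cE(g\otimes w)\le\rk_{\cE/S}(g).
\end{equation}

\begin{lemma}\label{lem:slice}
Let $\brk_\cE(x)\le r$. Let $p_i\colon V_i\to V_i$ be projections whose kernels have total dimension $m$, and let $x'$ be the result of applying all of them to $x$. Then $x-x'$ is a sum of $m$ tensors $g\otimes u$, each with $u\in V_i$ and $\brk_{\cE/\{i\}}(g)\le r$ for some $i$.
\end{lemma}

\begin{proof}
Apply the $p_i$ one at a time. This does not increase border rank, and $1-p_i$ is a sum of $\dim\ker p_i$ maps of rank one. It remains to note that contracting a pure tensor with a functional on $V_i$ gives a pure tensor for $\cE/\{i\}$, since splitting $i$ off from its block refines the partition.
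\end{proof}

\subsection{From functors to patterns}

Let $P$ be homogeneous of degree $d\ge1$, and put $E=\Hom(T^d,P)$. The symmetric group $S_d$ acts on $E\otimes V^{\otimes d}$, and the evaluation map $\mathrm{ev}\colon E\otimes V^{\otimes d}\to P(V)$ is invariant. By Schur--Weyl duality, each $x\in P(V)$ has a unique invariant preimage $\tilde x$.

Let $Z$ be a subset of $P$. It is stable under scalars, because $\lambda\cdot\mathrm{id}_V$ acts by $\lambda^d$. We say that an $S_d$-stable pattern $\cE$ on $[d]$ with space $E$ \emph{represents} $Z$ if there is a constant $c$ such that, for all $V$:
\begin{enumerate}[(i)]
\item the evaluation of any pure tensor lies in $cZ(V)$; and
\item any element of $Z(V)$ is the evaluation of a sum of $c$ pure tensors.
\end{enumerate}

\begin{proposition}\label{prop:rep}
Every parametrized subset $Z$ of $P$ is represented by a pattern. If $\cE$ represents $Z$ with constant $c$, then
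\[
\rk_Z(x)\le c\cdot\rk_\cE(\tilde x),\qquad\brk_\cE(\tilde x)\le c\,d!\cdot\brk_Z(x).
\]
\end{proposition}

\begin{proof}
Let $E_\pi$ be the set of $\theta\in E$ for which the $Z$-rank of $\theta(\bigotimes_{S\in\pi}w_S)$ is bounded independently of $V$ and the $w_S$. These sets are subspaces, and they form an $S_d$-stable pattern. Choosing a basis of each $E_\pi$ gives (i). In \eqref{eq:polar} we have $\theta_\nu(b)\in E_\pi$, where $\pi$ is the partition of $[d]$ given by the displayed factors. This gives (ii).

The first inequality follows from (i). If $z$ is pure, then the invariant preimage of $\mathrm{ev}(z)$ is the average of the $d!$ translates of $z$, and these are pure. So by (ii), the linear map $x\mapsto\tilde x$ sends $rZ(V)$ to tensors of rank at most $c\,d!\,r$. Now take closures.
\end{proof}

\section{De-bordering}

\subsection{Statement of results}

For patterns the bound is completely explicit.

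\begin{theorem}\label{thm:pattern}
Let $\cE$ be a pattern on $d$ slots with $\dim E=n$, and let $\brk_\cE(x)\le r$. Then $\rk_\cE(x)\le b_d$, where $b_0=b_1=n$ and
\[
b_d=2^{d-2}\,n\,(r+1)^{2^{d-2}}\qquad(d\ge2).
\]
\end{theorem}

The following consequence contains Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:functor}
Let $P$ be a polynomial functor of degree at most $d$, where $d\ge2$, and let $Z$ be a closed subset of $P$ that is stable under scalars. Then $\rk_Z(x)\le C_Z\cdot\brk_Z(x)^{2^{d-2}}$ for all $V$ and all $x\in P(V)$.
\end{corollary}

\begin{proof}
Let $Z_e$ and $x_e$ be the projections of $Z$ and $x$ to the degree $e$ part $P_e$ of $P$. Then $\brk_{Z_e}(x_e)\le\brk_Z(x)$. If $z\in Z(V)$, then $\sum_e\lambda^ez_e\in Z(V)$ for all $\lambda\in K$, so interpolation gives $Z_e\subseteq(d+1)Z$. It therefore suffices to bound each $\rk_{Z_e}(x_e)$, assuming that $\brk_Z(x)$ is finite. For $e=0$ this rank is at most $\dim P_0$. For $e\ge1$ the set $Z_e$ is parametrized by Theorem~\ref{thm:param}, so we can apply Proposition~\ref{prop:rep} and Theorem~\ref{thm:pattern}.
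\end{proof}

\subsection{Generators of a flat limit}

Let $A$ be a standard graded polynomial ring over $K$, and let $I$ be a graded submodule of the free $(F\otimes A)$-module $F\otimes E\otimes A$, with $E$ in degree zero. The \emph{flat limit} $\ol I\subseteq E\otimes A$ is the set of reductions of integral elements of $I$. It is a graded $A$-submodule, and $\dim_K\ol I_k=\dim_FI_k$ for all $k$.

\begin{proposition}\label{prop:gens}
Suppose that $I$ is generated by $r$ homogeneous elements of degree at least two. Then for $k\ge2$, the module $\ol I$ has fewer than $(r+1)^{2^{k-2}}$ minimal generators of degree at most $k$.
\end{proposition}

\begin{proof}
Let $J$ be the initial module of $\ol I$ for a lexicographic order, and let $m_k$ be the number of minimal monomial generators of $J$ of degree at most $k$. It suffices to bound $m_k$. We have $m_1=0$, and we claim that
\begin{equation}\label{eq:rec}
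m_k\le m_{k-1}+\binom{m_{k-1}}2+r.
\end{equation}
This gives $m_2\le r$. It also shows that if $r$ and $m_{k-1}$ are less than an integer $b$, then $m_k<b^2$. So the claim implies the proposition.

Let $\mu=(\mu_1,\dots,\mu_m)$ be the minimal monomial generators of $J$ of degree less than $k$, so that $m=m_{k-1}$. Choose homogeneous integral elements $g_a\in I$ such that $\ol g_a$ has initial term $\mu_a$. Put $G=\bigoplus_aA(-\deg\mu_a)$. Any tuple $h$ with these degrees defines a map $G\to E\otimes A$, over the field of definition of $h$. Write $\langle h\rangle$ for its image and $N(h)$ for its kernel, and put
\[
\nu(h)=\dim\big(A_1\cdot N(h)_{k-1}\big).
\]
We have
\[
\dim J_{k-1}=\dim\langle\mu\rangle_{k-1}\le\dim\langle\ol g\rangle_{k-1}\le\dim\langle g\rangle_{k-1}\le\dim I_{k-1}=\dim J_{k-1},
\]
so equality holds throughout. On the variety of tuples $h$ with this value of $\dim\langle h\rangle_{k-1}$, the spaces $N(h)_{k-1}$ form a vector bundle, and hence $\nu$ is lower semicontinuous. Now $\ol g$ is a specialization of $g$. Also, $\mu$ is a limit of tuples obtained from $\ol g$ by rescaling the variables, the basis of $E$, and the entries of the tuple. Therefore $\nu(g)\ge\nu(\ol g)\ge\nu(\mu)$.

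The syzygies of monomials are generated by those between pairs, so $\dim N(\mu)_k\le\nu(\mu)+\binom m2$. It follows that
\[
\dim\langle g\rangle_k\le\dim G_k-\nu(g)\le\dim G_k-\nu(\mu)\le\dim\langle\mu\rangle_k+\binom m2.
\]
Finally, $\langle g\rangle_{k-1}=I_{k-1}$ implies that $\dim J_k=\dim I_k\le\dim\langle g\rangle_k+r$. Since $m_k-m=\dim J_k-\dim\langle\mu\rangle_k$, this proves \eqref{eq:rec}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pattern}}

We induct on $d$, over all patterns with space $E$. Note that $b_d$ is non-decreasing in $d$. If $d\le1$ there is only one partition $\pi$. Then $x\in E_\pi\otimes V_D$, and so $x$ has rank at most $n$.

Now let $D=[d]$ with $d\ge2$. Write $x=\ol f$, where $f$ is integral and is a sum of $r$ pure tensors over $F$. Let $\pi_j$ be the partition of the $j$th term, let $S_j$ be its block containing $d$, and put $T_j=D\setminus S_j$. Thus
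\[
f=\sum_{j=1}^rc_j\otimes w_j,\qquad c_j\in F\otimes E\otimes V_{T_j},\quad w_j\in F\otimes V_{S_j}.
\]

\textit{Step 1: the terms with $T_j=\varnothing$.} Apply a projection of $E$ with kernel $E_{\{D\}}$. Every $E_\pi$ contains this kernel, and so is preserved. The projection kills the terms in question, keeps the others pure, and changes $x$ by a tensor of rank at most $n$.

\textit{Step 2: the terms with $|T_j|=1$.} Let $U_i\subseteq F\otimes V_i$ be spanned by the factors in slot $i$ of the terms with $T_j=\{i\}$. The integral elements of $U_i$ form a direct summand of $\cO\otimes V_i$. Apply $\cO$-linear projections with these kernels. This kills the terms in question and keeps $f$ integral. Since $\sum\dim U_i\le r$, Lemma~\ref{lem:slice}, \eqref{eq:quot} and induction show that $x$ changes by a tensor of rank at most $rb_{d-1}$.

If $d=2$ nothing is left, and $\rk_\cE(x)\le n+rn=b_2$. So let $d\ge3$. We keep the same notation for the projected tensors, so that now $|T_j|\ge2$ for every remaining term.

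\textit{Step 3: the remaining terms.} Let $A=\Sym(V_1\oplus\cdots\oplus V_{d-1})$, and let $I\subseteq F\otimes E\otimes A$ be generated by the $c_j$. Both $I$ and $\ol I$ are multigraded. We identify a subset $T\subseteq[d-1]$ with the multidegree of $V_T$. We have $f\in I_{[d-1]}\otimes V_d$, and hence $x\in\ol I_{[d-1]}\otimes V_d$. By Proposition~\ref{prop:gens}, $x$ is a sum of fewer than $(r+1)^{2^{d-3}}$ tensors
\[
\ol g\otimes w,\qquad g\in I_T\text{ integral},\quad w\in V_{D\setminus T},\quad T\subseteq[d-1].
\]
Each such $g$ has the form $\sum_{j:T_j\subseteq T}c_j\otimes v_j$ with $v_j\in F\otimes V_{T\setminus T_j}$. Splitting the block $S_j$ into $D\setminus T$ and $T\setminus T_j$, the latter omitted if empty, refines $\pi_j$. So $c_j\otimes v_j$ is pure for $\cE/(D\setminus T)$, and $\ol g$ has border rank at most $r$ for this pattern. By induction and \eqref{eq:quot}, we get $\rk_\cE(\ol g\otimes w)\le b_{d-1}$.

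Adding up the three steps, the original tensor has rank at most
\[
n+rb_{d-1}+\big((r+1)^{2^{d-3}}-1\big)b_{d-1}\le2(r+1)^{2^{d-3}}b_{d-1}=b_d.
\]
This completes the proof.\qed

\section{Factors of small degree}\label{s:small}

\subsection{Statement of results}

In this section $E=K$, so a pattern is a set of partitions that is closed under refinement. Let $\cA_e$ consist of the partitions in which every block has size at most $e$. Let $\cB_e$ consist of those in which some block has size at most $e$. Let $\cC$ consist of those in which some union of blocks has size two. These patterns represent the three sets in Theorem~\ref{thm:small}, with $c=1$. By Proposition~\ref{prop:rep}, that theorem follows from the next one.

\begin{theorem}\label{thm:small2}
Let $1\le e<d$. Let $\cE$ be the pattern $\cA_e$ or $\cB_e$ on $[d]$, or the pattern $\cC$ if $e=2$. Then $\rk_\cE(x)\le C_d\cdot\brk_\cE(x)^{d-e}$.
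\end{theorem}

We regard elements of $F\otimes V_T$ as multilinear forms in vectors $x_i\in V_i^*$, for $i\in T$. We fix a basis $(v_{i,a})_a$ of each $V_i^*$. In what follows, $C_d$ denotes a constant that depends only on $d$ and may change from line to line.

\subsection{Networks}

A \emph{network of width $N$} on a set $T$ of slots consists of:
\begin{itemize}
\item a finite tree, with an index taking at most $N$ values on each edge;
\item a decomposition $T=\bigsqcup_uS_u$ over the vertices $u$, with $0\le|S_u|\le e$; and
\item for each vertex $u$, a family of forms on $S_u$ over $F$, labelled by the indices of the edges at $u$.
\end{itemize}
Its value is the product of the forms at the vertices, summed over all indices. We identify a network with its value. An \emph{open} network has in addition one dangling edge, whose index $a$ is not summed over, so that its value is a family $(g_a)$ of forms.

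The following operations produce networks of width $N$ from networks of width $N$. We may evaluate a slot at a constant vector. We may apply a constant matrix with at most $N$ rows to an open index. Finally, we may substitute $\sum_ag_av_{i,a}$ for $x_i$, where $(g_a)$ is an open network whose slots are disjoint from the remaining ones. This attaches the dangling edge to the vertex that held the slot $i$.

\begin{lemma}\label{lem:retract}
Let $f$ be an integral form on $[d]$ lying in the ideal generated by forms $c_1,\dots,c_M$ over $F$, each on a non-empty set of at most $e$ slots. Then there is an expression
\begin{equation}\label{eq:GH}
f=\sum_{(i,a)}\ \sum_{i\in T\subseteq[i]}G_{i,a,T}\cdot H_{i,a,[d]\setminus T}
\end{equation}
in integral forms on the indicated sets of slots, with the following properties.
\begin{enumerate}[(a)]
\item There are at most $M$ pairs $(i,a)$, and in each of them $i$ is a slot of some $c_j$.
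\item For fixed $i$ and $T$, the family $(G_{i,a,T})_a$ is a sum of $C_d$ open networks of width $M$.
\item If $f$ is a sum of $k$ networks of width $M$, then each $H_{i,a,[d]\setminus T}$ is a sum of $C_dk$ such networks.
\end{enumerate}
\end{lemma}

\begin{proof}
Give the field of rational functions over $F$ the Gauss valuation, for which the valuation of a polynomial is the least $t$-adic valuation of a coefficient. We construct rational maps $\sigma_i(x_1,\dots,x_i)$ with values in $V_i^*$ such that $c_j(\sigma)=0$ for all $j$.

Suppose that $\sigma_1,\dots,\sigma_{i-1}$ have been defined. Consider the $c_j$ whose largest slot is $i$, and substitute $\sigma_l$ in each of their other slots $l$. The resulting linear forms in $x_i$ are the rows of a matrix $L_i$. Among its square submatrices of size $\operatorname{rank}L_i$, choose one, $Q_i$, whose determinant has least valuation. Let $L_i'$ consist of the rows of $L_i$ used by $Q_i$. With $a$ running over the columns of $Q_i$, put
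\[
(G_{i,a})_a=Q_i^{-1}L_i'x_i,\qquad\sigma_i=x_i-\sum_aG_{i,a}v_{i,a}.
\]
Then $L_i'\sigma_i=0$, and so $L_i\sigma_i=0$. By Cramer's rule, each $G_{i,a}$ has non-negative valuation. Property (a) is clear.

We have $f(\sigma)=0$, so telescoping gives
\begin{equation}\label{eq:tele}
f=\sum_{(i,a)}G_{i,a}H_{i,a},\qquad H_{i,a}=f(\sigma_1,\dots,\sigma_{i-1},v_{i,a},x_{i+1},\dots,x_d).
\end{equation}
Each $G_{i,a}$ is a quotient of integral polynomials whose denominator has non-zero reduction. Choose a $K$-point $p=(p_1,\dots,p_d)$ at which these reductions and the $\det Q_i$ are non-zero. Put $x_l=p_l+y_l$. Then the $G_{i,a}$ and $H_{i,a}$ expand as power series in $y$ over $\cO$. For a power series $g$, let $g_T$ be the component of degree one in $y_l$ for $l\in T$ and of degree zero in the other $y_l$. The $[d]$-component of \eqref{eq:tele} is \eqref{eq:GH}. Indeed, only the sets with $i\in T\subseteq[i]$ contribute, because $H_{i,a}$ does not involve $x_i$ and $G_{i,a}$ involves only $x_1,\dots,x_i$.

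We prove (b), for all non-empty $T$, by induction on $(|T|,i)$ in lexicographic order. The component $\sigma_{l,\varnothing}$ is a constant vector. For $T'\neq\varnothing$, the component $\sigma_{l,T'}$ is $-\sum_aG_{l,a,T'}v_{l,a}$, plus $y_l$ if $T'=\{l\}$. For each row $j$ of $Q_i$ we have
\[
0=c_j(\sigma)_T=\sum c_j\big((\sigma_{l,T_l})_l\big),
\]
where the sum is over the decompositions $T=\bigsqcup_lT_l$ indexed by the slots $l$ of $c_j$. The family $(G_{i,a,T})_a$ enters these equations only through the term $-Q_i(p)\cdot(G_{i,a,T})_a$. Every other $G_{l,a,T'}$ that occurs has $T'\subsetneq T$ or $l<i$.

Grouped by their sets of slots, the $c_j$ form a sum of at most $2^d$ open networks with one vertex and open index $j$. So by induction, the other terms form a sum of $C_d$ open networks. Applying $Q_i(p)^{-1}$ proves (b). Expanding $H_{i,a}$ in the same way proves (c).
\end{proof}

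\begin{proposition}\label{prop:network}
Let $f$ be an integral form on $d\ge1$ slots that is a sum of $k$ networks of width $N$. Then $\rk_{\cA_e}(\ol f)\le C_{d,k}\,N^{\max(d-e,0)}$, where $C_{d,k}$ depends only on $d$ and $k$.
\end{proposition}

\begin{proof}
We induct on $d$. If $d\le e$, the rank is at most one. Let $d>e$, so that each network has at least two vertices carrying slots. Root it at the vertex that carries the slot $d$. Choose a vertex $u$ carrying slots that is as far from the root as possible. Cutting the edge above $u$ shows that the network lies in an ideal generated by $N$ forms on $S_u$, and $d\notin S_u$.

Apply Lemma~\ref{lem:retract} with $M=kN$. There are at most $2^dkN$ terms in \eqref{eq:GH}, and each has $0<|T|<d$. The induction hypothesis applies to both factors of each term. A product of $\cA_e$-pure tensors is pure, so the rank of a product is at most the product of the ranks. The result follows, since
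\[
1+\max(|T|-e,0)+\max(d-|T|-e,0)\le d-e.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:small2}}

Write $x=\ol f$, where $f$ is integral and is a sum of $r\ge1$ pure tensors over $F$.

For $\cA_e$, the terms with a given partition form one network of width $r$: take a path through the blocks, with all indices forced to be equal. So Proposition~\ref{prop:network} applies.

For $\cB_e$, apply Lemma~\ref{lem:retract} with $M=r$, taking one small factor from each term. The terms of \eqref{eq:GH} with $T=[d]$ have scalar second factors. Their sum is an integral sum of $C_d$ networks of width $r$, so its reduction has $\cA_e$-rank at most $C_dr^{d-e}$. There are at most $2^dr$ other terms, and in each of them $\ol G_{i,a,T}$ has $\cA_e$-rank at most $C_dr^{d-1-e}$. The product of an $\cA_e$-pure tensor on $T$ with any tensor on the remaining slots is $\cB_e$-pure. This gives the bound.

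For $\cC$, use the decomposition just found for $\cB_2\supseteq\cC$. The pure tensors that come from terms with $|T|\ge2$ are $\cC$-pure. The other terms are multiples of the linear forms $\ol G_{i,a,\{i\}}$, of which there are at most $r$. Apply projections whose kernels are spanned by these forms. The resulting tensor $x'$ has $\cC$-rank at most $C_dr^{d-2}$. By Lemma~\ref{lem:slice}, $x-x'$ is a sum of at most $r$ tensors $g\otimes u$, where $g$ has border rank at most $r$ for $\cC/\{i\}$. This is the pattern $\cB_2$ on $d-1$ slots. So $g$ has rank at most $C_dr^{d-3}$, trivially if $d=3$ and by the previous case otherwise. Now apply \eqref{eq:quot}.\qed

\section{Uniformity}\label{s:poles}

\subsection{Formal cancellation of poles}

Identify $\Sym(V)$ with a polynomial ring, and write $\partial^\alpha$ for its monomial differential operators. Whenever a variable stands for a form, we give it the degree of that form as its weight. Homogeneity of polynomials in such variables refers to these weights.

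\begin{proposition}\label{prop:lift}
Let $q_1,\dots,q_N\in F\otimes\Sym(V)$ be forms of positive degree at most $e$, where $e\le d$. Let $\cM$ be the set of homogeneous $\Psi\in F[Y_1,\dots,Y_N]$ of weight at most $d$ such that $\Psi(q)$ is integral. Then there are integral forms $u_1,\dots,u_M$ of positive degree, with $M\le e(2^dN)^{2^{e-1}}$, and homogeneous $\gamma_a\in F[X_1,\dots,X_M]$ of weight $\deg q_a$, such that
\[
\gamma(u)=q\qquad\text{and}\qquad\Psi(\gamma)\in\cO[X]\ \text{ for all }\Psi\in\cM.
\]
\end{proposition}

\begin{proof}
We induct on $e$. If $e=0$ there are no forms and nothing to prove. Let $q_1,\dots,q_s$ be the forms of degree $e$. We may assume that $s\ge1$.

Let $\Psi\in\cM$ have weight $k\ge e$, and let $|\alpha|=k-e$. Define $\lambda(\Psi,\alpha)\in F^s$ by
\[
\lambda(\Psi,\alpha)_a=\partial^\alpha\Big(\frac{\partial\Psi}{\partial Y_a}(q)\Big).
\]
Expand $\partial^\alpha(\Psi(q))$ by the Leibniz rule. Each term has degree $e$. If one of its factors has degree $e$, then that factor is an undifferentiated $q_a$ and the other factors are constants. Therefore
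\begin{equation}\label{eq:leibniz}
\sum_{a=1}^s\lambda(\Psi,\alpha)_a\,q_a=\partial^\alpha(\Psi(q))+\delta,
\end{equation}
where $\delta$ is a homogeneous polynomial over $F$ in those forms $\partial^\beta q_a$, with $\beta\le\alpha$ and $a\le N$, whose degree lies between $1$ and $e-1$.

Let $\Lambda\subseteq F^s$ be the $\cO$-span of all the $\lambda(\Psi,\alpha)$. Those with $\Psi(q)=0$ span an $F$-subspace $\Lambda_0$ contained in $\Lambda$. The module $\Lambda/\Lambda_0$ is finitely generated, because the values $\Psi(q)$ lie in a finitely generated $\cO$-module and there are finitely many $\alpha$. It spans $F^s/\Lambda_0$, because $t^mY_a\in\cM$ for large $m$. By Nakayama's lemma, we can thus choose a basis $\lambda_b=\lambda(\Psi_b,\alpha_b)$ of $F^s$, for $1\le b\le s$, with the following properties. The first $s_0$ vectors form a basis of $\Lambda_0$ and have $\Psi_b(q)=0$. The others give an $\cO$-basis of $\Lambda/\Lambda_0$. Let $c_1,\dots,c_s\in F^s$ be the dual basis.

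Let $z$ be the list of those forms $\partial^\beta q_a$, with $\beta\le\alpha_b$ for some $b$, whose degree lies between $1$ and $e-1$. It has at most $2^dN^2$ entries, and it includes $q_a$ for $a>s$. Put $u_b=\partial^{\alpha_b}(\Psi_b(q))$. This form is integral, and it is zero for $b\le s_0$. By \eqref{eq:leibniz},
\[
(q_1,\dots,q_s)=\sum_{b>s_0}c_bu_b+\sum_{b=1}^sc_b\,\delta_b(z)
\]
for some homogeneous polynomials $\delta_b$ over $F$. Replace the $u_b$ with $b>s_0$ by variables $U_b$, and replace $z$ by a list of variables $Y'$. Together with the entries $q_a$ of $z$ for $a>s$, this formula defines a graded substitution
\[
F[Y]\to F[U,Y'],\qquad\Psi\mapsto\Psi^*,\qquad\text{with }\Psi^*(u,z)=\Psi(q).
\]

For $b>s_0$, put $D_b=\sum_{a\le s}c_{b,a}\,\partial/\partial Y_a$, so that $\partial\Psi^*/\partial U_b=(D_b\Psi)^*$. We claim that $D_b$ preserves $\cM$. Let $\Psi\in\cM$ have weight $k$. If $k<e$, then $D_b\Psi=0$. Otherwise, the derivatives of order $k-e$ of the form $(D_b\Psi)(q)$ are the pairings of $c_b$ with the $\lambda(\Psi,\alpha)$, and these lie in $\cO$. Since $K$ has characteristic zero, the form is integral. This proves the claim.

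Hence for $\Psi\in\cM$, all iterated $U$-derivatives of $\Psi^*$ take integral values at $(u,z)$. As $u$ is integral, Taylor's formula shows that the polynomial $\Psi^*(U,z)$ in $U$ has integral forms as its coefficients. In other words, if we write $\Psi^*=\sum_\nu U^\nu\Psi_\nu(Y')$, then every $\Psi_\nu(z)$ is integral.

Apply the induction hypothesis to $z$. It gives a single substitution for $Y'$ that turns all of the $\Psi_\nu$ into polynomials over $\cO$. Compose it with the substitution above, keeping the $U_b$ as variables. The total number of variables is at most $N+(e-1)(2^dN)^{2^{e-1}}$, which proves the proposition.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:poles}}

We may assume that $r\ge1$. Below, $C$ denotes a constant that depends only on $Z$. The space $\Hom(T^d,\Sym^d)$ is spanned by multiplication. So by Theorem~\ref{thm:param} and \eqref{eq:polar}, $Z$ is a finite union of images of maps $(b,q)\mapsto\varphi(b;q)$. Here $b$ runs over an affine variety, $q$ is a tuple of forms of positive degrees at most $d$, and $\varphi(b;Y)$ is a homogeneous polynomial of weight $d$ whose coefficients are regular in $b$. Thus $x$ lies in the image closure of a map
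\[
\psi(b;q)=\sum_{i=1}^r\varphi_i(b^{(i)};q^{(i)}),\qquad b\in B=B_1\times\cdots\times B_r,
\]
where each pair $(B_i,\varphi_i)$ comes from a fixed finite list, and $q$ consists of $N\le Cr$ forms.

By Lemma~\ref{lem:arc}, there is an $F$-point $(b,q)$ such that $\psi(b;q)$ is integral with reduction $x$. Apply Proposition~\ref{prop:lift} to $q$. We obtain $M\le Cr^{2^{d-1}}$ integral forms $u$ and a tuple $\gamma$ such that $\gamma(u)=q$ and $\psi(b;\gamma)\in\cO[X]$. Let $\xi\in K[X]_d$ be the reduction of $\psi(b;\gamma)$. Then $\xi(\ol u)=x$, and $\xi$ lies in the image closure of
\[
B\times\prod_{a=1}^NK[X]_{\deg q_a}\to K[X]_d,\qquad(b',\gamma')\mapsto\psi(b';\gamma').
\]
The source lies in an affine space of dimension at most $Cr+N(M+1)^d\le Cr^{d2^d}$. Both the source and the map are given by polynomials of degree at most $C$. By Lemma~\ref{lem:arc} again, $\xi$ is the reduction of $\psi(b';\gamma')$ for an $F$-point $(b',\gamma')$ with poles of order at most $\exp(Cr^{d2^d})$.

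Now substitute the forms $\ol u$ for $X$. This creates no new poles, since $\ol u$ is defined over $K$. The $r$ summands of $\psi(b';\gamma'(\ol u))$ are $F$-points of $Z(V)$ with poles of order at most some $s\le\exp(Cr^{d2^d})$, and their sum is integral with reduction $x$. Since $Z(V)$ is a closed cone, multiplying the summands by $t^s$ gives the required $\cO$-points $y_i(t)$.\qed

\end{document}
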